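# Permutation modular invariants from free bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Barmeier, Fuchs, Runkel and Schweigert on the action of a braided monoidal category $\mathcal C$ on itself through $\mathcal C\times\mathcal C$. The proof covers their family of module categories, the criterion in terms of twists, the Frobenius structure on the internal End of the unit, and its Azumaya property for modular $\mathcal C$. The permutation is read off from the signs of single crossings, and the Azumaya property comes from the decomposition of a free bimodule. The argument works for any number of factors, so it shows directly that all permutation modular invariants are physical.

## 1 Introduction

The multiplication $R\otimes R\to R$ of a commutative ring is a ring homomorphism, so $R$ is an $R\otimes R$-module by restriction of scalars. For a central simple algebra $B$ the map $B\otimes B^{\rm op}\to\operatorname{End}(B)$ is injective, and it is then surjective because both sides have the same size. We use categorical versions of these two remarks to reprove the main result of Barmeier, Fuchs, Runkel and Schweigert [BFRS], which has three parts.

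* A braided monoidal category $\mathcal C$ carries module category structures $\mathcal C^{(n)}$, $n\in\mathbb Z$, over $\mathcal C\times\mathcal C$. They are all equivalent exactly when $\mathcal C$ admits a twist (Theorems 2 and 4).
* For premodular $\mathcal C$, the internal End of $\mathbf 1$ is an explicit symmetric special Frobenius algebra in $\mathcal C\boxtimes\mathcal C$ (Theorem 8 and Proposition 9).
* For modular $\mathcal C$, this algebra is Azumaya, and the two braided induction functors differ by the exchange of the factors (Theorem 12). Every permutation modular invariant is physical (Corollary 14).

The difficulty lies in the last part. In [BFRS] the projector onto the left centre is evaluated using the Verlinde formula and the relations of the modular group. Essential surjectivity of braided induction is then deduced from a formula of [FRS] for the number of simple bimodules. Barmeier [B] treats arbitrary permutations through equivariant modular functors and the extension theory of [ENO2]. Edie-Michell, Jones and Plavnik [EJP], building on [BFRS], identify the associated monoidal autoequivalence, using the action $U\otimes M\otimes V$. For that action the module endofunctors form the Drinfeld centre, so the Azumaya property can also be reduced to Müger's factorisation of the centre [M, Thm. 7.10]. This moves the work into that theorem, whose usual proofs need the dimension of the centre [EGNO, Prop. 8.20.12] or calculations in the tube category [M, H].

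We use none of these results. On objects supported in a single factor, braided induction is given by a single crossing (Lemma 5). The signs of these crossings exhibit the permutation, and they show that full faithfulness can only fail because of a transparent object. Full faithfulness in turn implies that each free bimodule has an induced direct summand with the same underlying object (Lemma 11). This gives essential surjectivity.

The statements are known from [BFRS, B]; the contribution is the proof. Beyond the basic formalism of monoidal categories and their algebras, it uses three general facts, each stated where it is needed: Ostrik's theorem, the description of module functors by bimodules, and the non-vanishing of the global dimension. None of them involves a braiding.

Section 2 constructs the module categories, and Section 3 computes their braided induction. Sections 4 and 5 treat the internal End and its Frobenius structure. The Azumaya property is proved in Section 6 and applied to conformal field theory in Section 7.

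## 2 Module categories from monoidal functors

We first fix notation, following [O]. A right module category over a monoidal category $\mathcal X$ has an action $\triangleleft$ and an associator $\psi_{M,X,Y}\colon M\triangleleft(X\otimes Y)\to(M\triangleleft X)\triangleleft Y$ obeying the pentagon identity. All unit constraints below are identities. A *module functor* $(G,\gamma)$ has natural isomorphisms $\gamma_{M,X}\colon G(M\triangleleft X)\to G(M)\triangleleft X$ with $\gamma_{M,\mathbf 1}=\mathrm{id}$ and

$$(\gamma_{M,X}\triangleleft \mathrm{id}_Y)\circ\gamma_{M\triangleleft X,Y}\circ G(\psi_{M,X,Y})=\psi'_{G(M),X,Y}\circ\gamma_{M,X\otimes Y},\tag{2.1}$$

where $\psi'$ is the associator of the target. A morphism $\nu\colon(G,\gamma)\to(G',\gamma')$ is a natural transformation with

$$(\nu_M\triangleleft \mathrm{id}_X)\circ\gamma_{M,X}=\gamma'_{M,X}\circ\nu_{M\triangleleft X}.\tag{2.2}$$

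By (2.1), the objects $X$ for which (2.2) holds for all $M$ are closed under tensor products.

**Convention 1.** Monoidal categories are taken to be strict. We write $UV$ for $U\otimes V$, and we omit identity tensor factors when the subscripts show where a morphism acts. Throughout, $\mathcal C$ is braided, with braiding $c$ and double braiding $D_{U,V}=c_{V,U}\circ c_{U,V}$.

Let $T\colon\mathcal X\to\mathcal C$ be a strictly unital monoidal functor, with structure isomorphisms $\varphi_{X,Y}\colon T(XY)\to T(X)T(Y)$. *Restriction along* $T$ makes $\mathcal C$ a module category with $M\triangleleft X=M\,T(X)$ and associator $\mathrm{id}_M\otimes\varphi_{X,Y}$. Its pentagon identity is the associativity of $\varphi$.

As in [JS], the functor $T(U\times V)=UV$ is monoidal with

$$\varphi_{U\times V,U'\times V'}=c_{U',V}\colon\ UU'VV'\to UVU'V'.\tag{2.3}$$

Indeed, by the hexagon identities both sides of the associativity condition equal $(c_{U',V}\otimes c_{U'',V'})\circ c_{U'',V}$.

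**Theorem 2.** *For each $n\in\mathbb Z$, the action $M\triangleleft(U\times V)=MUV$ and the isomorphisms*

$$\psi^{(n)}_{M,U\times V,U'\times V'}=D_{MUV,U'}^{-n}\circ c_{U',V}\circ D_{MU,U'}^{\,n}$$

*define a right module category $\mathcal C^{(n)}$ over $\mathcal C\times\mathcal C$.*

*Proof.* We have

$$D_{U,V}^{\,n}\circ D_{UV,W}^{\,n}=D_{V,W}^{\,n}\circ D_{U,VW}^{\,n}.\tag{2.4}$$

For $n=1$, in terms of the braid generators $s,t$ on three strands, the two sides are $s^2ts^2t=(st)^3$ and $t^2st^2s=(ts)^3$. They agree because $sts=tst$. The two factors on each side commute by naturality, which gives (2.4) for all $n$.

Equation (2.4) says that $(\mathrm{id}_{\mathcal C},D^n)$ is a monoidal functor. Precomposing (2.3) with it in the first factor gives $T$ the monoidal structure

$$\varphi^{(n)}_{U\times V,U'\times V'}=c_{U',V}\circ D^{\,n}_{U,U'}.$$

Let $\mathcal M_n$ be the restriction of $\mathcal C$ along $(T,\varphi^{(n)})$. Transport its associator along the natural automorphism $g_{M,U\times V}=D_{M,U}^{-n}$ of the action; that is, solve (2.1) for $\psi'$ with $(G,\gamma)=(\mathrm{id},g)$. The new associator is

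$$D_{M,U}^{-n}\circ D_{MUV,U'}^{-n}\circ c_{U',V}\circ D_{U,U'}^{\,n}\circ D_{M,UU'}^{\,n}.$$

By (2.4) the last two factors equal $D_{M,U}^{\,n}\circ D_{MU,U'}^{\,n}$. The two powers of $D_{M,U}$ cancel by naturality, leaving $\psi^{(n)}$. Thus $\mathcal C^{(n)}$ is a module category, isomorphic to $\mathcal M_n$ through $(\mathrm{id},g)$. ∎

**Corollary 3.** *The action $(U\times V)\triangleright M=UVM$, with associator $D^{\,n}_{V,U'V'M}\circ c_{V,U'}^{-1}\circ D^{-n}_{V,V'M}$ at $(U\times V,U'\times V',M)$, makes $\mathcal C$ a left module category.*

*Proof.* Apply Theorem 2 to $\mathcal C$ with the reversed tensor product and the braiding $c_{U,V}^{-1}\colon VU\to UV$, and exchange the two factors of $\mathcal C\times\mathcal C$. ∎

A *twist* is a natural automorphism $\theta$ of $\mathrm{id}_{\mathcal C}$ with $\theta_{UV}=D_{U,V}\circ(\theta_U\otimes\theta_V)$. This equation forces $\theta_{\mathbf 1}=\mathrm{id}$.

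**Theorem 4.** *These conditions are equivalent:*

(i) *any two of the $\mathcal C^{(n)}$ are related by a module functor of the form $(\mathrm{id}_{\mathcal C},\gamma)$;*

(ii) *$\mathcal C^{(0)}$ and $\mathcal C^{(1)}$ are equivalent module categories;*

(iii) *$\mathcal C$ admits a twist.*

*Proof.* We may replace $\mathcal C^{(n)}$ by $\mathcal M_n$. Given a twist, put $\gamma_{M,U\times V}=\theta_U^{-1}$. Then (2.1) for $\mathcal M_n\to\mathcal M_{n+1}$ reduces by naturality to $\theta_U^{-1}\otimes\theta_{U'}^{-1}=D_{U,U'}\circ\theta_{UU'}^{-1}$. So (iii) implies (i), which clearly implies (ii).

Now let $(G,\gamma)\colon\mathcal M_0\to\mathcal M_1$ be an equivalence, and put $P=G(\mathbf 1)$. Identify $G$ with $P\otimes-$ through the isomorphisms $\gamma_{\mathbf 1,\mathbf 1\times M}$. After this identification $\gamma_{M,\mathbf 1\times V}=\mathrm{id}$, by (2.1) at $(\mathbf 1,\mathbf 1\times M,\mathbf 1\times V)$. Since $P\otimes-$ is fully faithful, $\gamma=\mathrm{id}_P\otimes\gamma'$ for a unique natural $\gamma'$, which again satisfies (2.1). We may therefore assume $G=\mathrm{id}$ and $\gamma_{M,\mathbf 1\times V}=\mathrm{id}$.

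Put $\tau_U=\gamma_{\mathbf 1,U\times\mathbf 1}$. In (2.1) take $M=\mathbf 1$, and let $(X,Y)$ be $(U\times\mathbf 1,\mathbf 1\times V)$, $(\mathbf 1\times V,U\times\mathbf 1)$ and $(U\times\mathbf 1,V\times\mathbf 1)$ in turn. This gives successively

$$\gamma_{\mathbf 1,U\times V}=\tau_U\otimes \mathrm{id}_V,\qquad \gamma_{V,U\times\mathbf 1}=\mathrm{id}_V\otimes\tau_U,\qquad \tau_U\otimes\tau_V=D_{U,V}\circ\tau_{UV}.$$

Hence $\tau^{-1}$ is a twist. ∎

## 3 Braided induction

Let $\mathcal M$ be a module category over a braided category $\mathcal X$. The functor $-\triangleleft X$ underlies two module functors $\alpha_X^\pm$, with constraints

$$\gamma^{X,\pm}_{M,Y}=\psi_{M,X,Y}\circ(\mathrm{id}_M\triangleleft c^\pm_{Y,X})\circ\psi_{M,Y,X}^{-1},\tag{3.1}$$

where $c^+_{Y,X}=c_{Y,X}$ and $c^-_{Y,X}=c_{X,Y}^{-1}$. The associator gives isomorphisms $\alpha^\pm_{XY}\cong\alpha^\pm_Y\circ\alpha^\pm_X$. With these, the *braided induction* functors $\alpha^\pm$ are monoidal functors from $(\mathcal X,\otimes^{\rm opp})$ to the category $\mathcal End_{\mathcal X}(\mathcal M)$ of module endofunctors [O].

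It costs nothing to allow $N\ge1$ factors. Give $\mathcal C^N$ the braiding $c\times\dots\times c$. The functor $T_N(U_1\times\dots\times U_N)=U_1\cdots U_N$ is monoidal, being the composite $T\circ(T_{N-1}\times\mathrm{id})$ with $T$ as in (2.3). Regard $\mathcal C$ as a module category by restriction along $T_N$. For $N=2$ this is $\mathcal C^{(0)}$.

Write $U[a]$ for the object with $U$ in position $a$ and $\mathbf 1$ elsewhere. Every object of $\mathcal C^N$ is a tensor product of such objects.

**Lemma 5.** *The constraint $MWU\to MUW$ of $\alpha^\pm_{U[a]}$ at $(M,W[b])$ is*

$$\gamma^{U[a],\pm}_{M,W[b]}=\begin{cases}c^+_{W,U}&\text{if } b<a,\\ c^\pm_{W,U}&\text{if } b=a,\\ c^-_{W,U}&\text{if } b>a.\end{cases}$$

*Proof.* By (2.3) and induction on $N$, the morphism $\varphi_{U[a],W[b]}$ is the identity for $a\le b$ and is $c_{W,U}$ for $a>b$. The braiding of $W[b]$ with $U[a]$ is the identity for $a\neq b$. So in each case two of the three factors in (3.1) are identities, and the third is as stated. ∎

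Let $\sigma(U_1\times\dots\times U_N)=U_N\times U_1\times\dots\times U_{N-1}$ be the cyclic shift.

**Proposition 6.** *There is a natural isomorphism $\alpha^+\cong\alpha^-\circ\sigma$.*

*Proof.* For $a<N$, both $\alpha^+_{U[a]}$ and $\alpha^-_{U[a+1]}$ have sign $+$ for $b\le a$ and sign $-$ for $b>a$. Hence they are equal.

The functor $\alpha^+_{U[N]}$ has all signs $+$, and $\alpha^-_{U[1]}$ has all signs $-$. They are isomorphic through $\nu_M=D_{M,U}$. Indeed, (2.2) reads

$$c_{U,W}\circ D_{M,U}\circ c_{W,U}=D_{MW,U},$$

which is the hexagon expansion of the right hand side.

Thus $\alpha^+_{U[a]}\cong\alpha^-_{\sigma(U[a])}$ for all $a$, naturally in $U$. The claim follows because $U_1\times\dots\times U_N=U_1[1]\cdots U_N[N]$ and $\alpha^\pm$ and $\sigma$ are monoidal. ∎

## 4 Algebras in $\mathcal C^{\boxtimes N}$

**Convention 7.** From now on $\mathcal C$ is *premodular*, that is, a ribbon fusion category over $\mathbb C$, and functors are linear. The simple objects are represented by $U_i$, $i\in I$. The duality morphisms we use are $d_U\colon U^\vee U\to\mathbf 1$ and $\tilde b_U\colon\mathbf 1\to U^\vee U$.

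The objects of $\mathcal C^{\boxtimes N}$ are finite direct sums of objects of $\mathcal C^N$, and its morphism spaces are built from tensor products of those of $\mathcal C$. It is again premodular. The functors above are multilinear, so they and the natural isomorphisms between them extend to $\mathcal C^{\boxtimes N}$.

Let $\mathcal M$ be a semisimple module category over a fusion category $\mathcal X$. The *internal End* of $M\in\mathcal M$ is the object $A$ representing $X\mapsto\operatorname{Hom}(M\triangleleft X,M)$. If $e\colon M\triangleleft A\to M$ is the universal morphism, the product and unit of $A$ are determined by

$$e\circ(\mathrm{id}_M\triangleleft m)=e\circ(e\triangleleft \mathrm{id}_A)\circ\psi_{M,A,A},\qquad e\circ(\mathrm{id}_M\triangleleft\eta)=\mathrm{id}_M.\tag{4.1}$$

Ostrik's theorem [O, Thm. 1] states that, for $\mathcal M$ indecomposable and $M\ne0$, there is an equivalence of module categories from $\mathcal M$ to the left $A$-modules in $\mathcal X$ which sends $M$ to $A$.

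Let $A_N\in\mathcal C^{\boxtimes N}$ be the internal End of $\mathbf 1$ for the module category of Section 3. Let $A^{(n)}$ be the one for $\mathcal C^{(n)}$, so that $A^{(0)}=A_2$.

To describe the product, choose bases $f_\mu$ of $\operatorname{Hom}(U_iU_j,U_k)$ and dual bases $\bar f_\mu$, so that $\sum_{k,\mu}\bar f_\mu\circ f_\mu=\mathrm{id}_{U_iU_j}$. Put

$$p_{ij}=(d_{U_i}\otimes d_{U_j})\circ c_{U_j^\vee,U_i}\circ D^{\,n}_{U_i^\vee,U_j^\vee}\colon\ U_i^\vee U_j^\vee U_iU_j\to\mathbf 1,$$

and define $h_\mu\colon U_i^\vee U_j^\vee\to U_k^\vee$ by $d_{U_k}\circ(h_\mu\otimes \mathrm{id}_{U_k})=p_{ij}\circ(\mathrm{id}\otimes\bar f_\mu)$.

**Theorem 8.** (1) *The module category $\mathcal C$ is equivalent to the category of left $A_N$-modules, and $A_N$ is simple as a left module over itself. As an object,*

$$A_N\cong\bigoplus_{i_2,\dots,i_N}(U_{i_2}\cdots U_{i_N})^\vee\times U_{i_2}\times\dots\times U_{i_N}.\tag{4.2}$$

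(2) *The algebra $A^{(n)}$ is $\bigoplus_iU_i^\vee\times U_i$, with unit the inclusion of $\mathbf 1\times\mathbf 1$ and product*

$$m^{(n)}=\bigoplus_{i,j,k}\sum_\mu h_\mu\otimes_{\mathbb C}f_\mu .$$

*These algebras are all isomorphic to $A_2$.*

*Proof.* (1) Every object $W$ equals $\mathbf 1\triangleleft W[1]$, and $\mathbf 1$ is simple. So the module category is indecomposable, and Ostrik's theorem gives the first two claims. The multiplicity of $U_{i_1}\times\dots\times U_{i_N}$ in $A_N$ is $\dim\operatorname{Hom}(U_{i_1}\cdots U_{i_N},\mathbf 1)$, which gives (4.2).

(2) The space $\operatorname{Hom}(U_j^\vee U_i,\mathbf 1)$ vanishes for $j\ne i$ and has basis $d_{U_i}$ for $j=i$. Hence $e=\bigoplus_id_{U_i}$ is universal. Consider the first equation of (4.1) on the summand $(i,j)$. Its right hand side is $p_{ij}$, because the factor $D^{-n}$ in $\psi^{(n)}$ becomes trivial when moved past $d_{U_i}$. For the stated $m^{(n)}$ its left hand side is

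$$\sum_{k,\mu}d_{U_k}\circ(h_\mu\otimes f_\mu)=p_{ij}\circ\Big(\mathrm{id}\otimes\sum_{k,\mu}\bar f_\mu\circ f_\mu\Big)=p_{ij}.$$

The equation for the unit is immediate. Finally, $\mathcal C$ has a twist, so Theorem 4 provides equivalences $\mathcal C^{(0)}\to\mathcal C^{(n)}$ fixing $\mathbf 1$. They identify the internal Ends as algebras. ∎

## 5 Frobenius algebras

A *Frobenius* structure on an algebra $(B,m,\eta)$ in a ribbon category is a coalgebra structure $(\Delta,\varepsilon)$ for which $\Delta$ is a bimodule morphism. Equivalently [FSt], it is a morphism $\varepsilon\colon B\to\mathbf 1$ for which the pairing $\kappa=\varepsilon\circ m$ is non-degenerate; $\Delta\circ\eta$ is then the copairing inverse to $\kappa$. The structure is *symmetric* if the two morphisms $B\to B^\vee$ induced by $\kappa$ agree. It is in addition *special* if $m\circ\Delta=\mathrm{id}_B$ and $\varepsilon\circ\eta=\dim B\ne0$.

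By [ENO1, Thm. 2.3], the global dimension $\operatorname{Dim}\mathcal C=\sum_i(\dim U_i)^2$ is non-zero. As in [BFRS], we take for $\varepsilon$ the trace form of [FRS, Sect. 3]. Schur's lemma makes it unnecessary to compute the pairing.

**Proposition 9.** *The algebras $A_N$ and $A^{(n)}$ are symmetric special Frobenius algebras. The $A^{(n)}$ are mutually isomorphic as Frobenius algebras.*

*Proof.* Let $B=A_N$. By (4.2), $\dim B=(\operatorname{Dim}\mathcal C)^{N-1}\neq0$. Put

$$\varepsilon=d_B\circ(\mathrm{id}_{B^\vee}\otimes m)\circ(\tilde b_B\otimes \mathrm{id}_B),$$

so that $\varepsilon\circ\eta=\dim B$. By associativity, $\kappa=\varepsilon\circ m$ is a closed $B$-loop with two legs attached from the outside. Bending either leg upwards gives the same diagram up to planar isotopy, so $\kappa$ is symmetric.

Also by associativity, $(\mathrm{id}_{B^\vee}\otimes\kappa)\circ(\tilde b_B\otimes \mathrm{id}_B)\colon B\to B^\vee$ is a morphism of left modules, where $B^\vee$ carries the action dual to right multiplication. It is non-zero, and hence monic because $B$ is a simple module. It is then invertible, since the objects $B$ and $B^\vee$ have the same length. Thus $B$ is symmetric Frobenius.

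The module endomorphism $m\circ\Delta$ of $B$ is a scalar $\lambda$. A symmetric pairing evaluated on its copairing gives the dimension, so

$$\lambda\dim B=\varepsilon\circ m\circ\Delta\circ\eta=\dim B,$$

and $\lambda=1$. Since $\varepsilon$ and $\Delta$ were constructed from the algebra structure alone, the claims about $A^{(n)}$ follow from Theorem 8(2). ∎

The counit of $A^{(n)}$ is $\operatorname{Dim}\mathcal C$ times the projection onto $\mathbf 1\times\mathbf 1$. The counit determines the coproduct, so this is the Frobenius structure considered in [BFRS].

## 6 Azumaya algebras

The category $\mathcal C$ is *modular* if the matrix $s_{ij}=\operatorname{tr}D_{U_i,U_j}$ is invertible. An object $V$ is *transparent* if $D_{W,V}=\mathrm{id}$ for all $W$. The column of $s$ belonging to a transparent simple object is a multiple of the column belonging to $\mathbf 1$. So in a modular category the only such object is $\mathbf 1$, and this is all we need from modularity.

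An algebra is *Azumaya* if both braided induction functors for its category of left modules are equivalences. We treat full faithfulness and essential surjectivity separately. The first step adapts the familiar observation that the two copies of $\mathcal C$ in its Drinfeld centre meet in the transparent objects [M, Sect. 7].

**Lemma 10.** *If $\mathcal C$ is modular, then $\alpha^+\colon\mathcal C^{\boxtimes N}\to\mathcal End_{\mathcal C^{\boxtimes N}}(\mathcal C)$ is fully faithful.*

*Proof.* A monoidal functor preserves dualities, so it is compatible with the bijections $\operatorname{Hom}(X,Y)\cong\operatorname{Hom}(Y^\vee X,\mathbf 1)$. By additivity it therefore suffices to show that

$$\operatorname{Hom}(X,\mathbf 1)\to\operatorname{Hom}(\alpha_X^+,\mathrm{id}_{\mathcal C})$$

is bijective for simple $X=V_1\times\dots\times V_N$.

Let $\nu\colon\alpha^+_X\to\mathrm{id}_{\mathcal C}$ be a morphism, and put $f=\nu_{\mathbf 1}\colon V_1\cdots V_N\to\mathbf 1$. By (2.2),

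$$\nu_W=(f\otimes \mathrm{id}_W)\circ\gamma^{X,+}_{\mathbf 1,W[b]}\qquad\text{for every } b.\tag{6.1}$$

So $f$ determines $\nu$, which settles the case $X=\mathbf 1$.

Suppose that $X\not\cong\mathbf 1$ and $f\neq0$. Let $V=V_a$ be the first component not isomorphic to $\mathbf 1$, take the earlier ones equal to $\mathbf 1$, and put $Q=V_{a+1}\cdots V_N$. Then $f\colon VQ\to\mathbf 1$, and $a<N$ because $\operatorname{Hom}(V,\mathbf 1)=0$. The functor $\alpha_X^+$ is the composite of the $\alpha^+_{V_r[r]}$. Hence, by Lemma 5, the cases $b=a$ and $b=a+1$ of (6.1) read

$$\begin{aligned}\nu_W&=(f\otimes \mathrm{id}_W)\circ c_{W,Q}\circ c_{W,V}=\mathrm{id}_W\otimes f,\\ \nu_W&=(f\otimes \mathrm{id}_W)\circ c_{W,Q}\circ c_{V,W}^{-1}=(\mathrm{id}_W\otimes f)\circ D_{W,V}^{-1}.\end{aligned}$$

Let $f'\colon V\to Q^\vee$ correspond to $f$ under duality. Then $(\mathrm{id}_W\otimes f')\circ D_{W,V}=\mathrm{id}_W\otimes f'$. Since $V$ is simple and $f'\ne0$, the morphism $f'$ has a left inverse. Thus $V$ is transparent, a contradiction. ∎

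The second step is an analogue of the classical fact that central separable algebras are Azumaya. It could be obtained from the theory of Frobenius–Perron dimensions, but it has a direct proof.

**Lemma 11.** *Let $B$ be a symmetric special Frobenius algebra in a premodular category $\mathcal X$. Let $F$ be a fully faithful functor from $\mathcal X$ to the category of $B$-bimodules, such that the object underlying $F(X)$ is isomorphic to $BX$ for all $X$. Then $F$ is an equivalence.*

*Proof.* The free bimodule $BYB$ satisfies

$$\operatorname{Hom}_{B|B}(BYB,K)\cong\operatorname{Hom}_{\mathcal X}(Y,K),$$

so it is projective. Every bimodule $K$ is a direct summand of a free one: a bimodule section of the action $BKB\to K$ is obtained by placing $\Delta\circ\eta$ on both sides of $K$ and letting the two inner legs act. Hence the category of bimodules is semisimple. By full faithfulness, $F$ sends non-isomorphic simple objects to non-isomorphic simple bimodules.

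For $X$ simple, the multiplicity of $F(X)$ in $BYB$ is

$$\dim\operatorname{Hom}_{\mathcal X}(Y,BX)=\dim\operatorname{Hom}_{\mathcal X}(BY,X),$$

where we used $B^\vee\cong B$. This is also its multiplicity in $F(BY)$. Therefore

$$BYB\cong F(BY)\oplus L$$

for some bimodule $L$. The object underlying $F(BY)$ is $BBY$, which the braiding identifies with $BYB$. Comparing lengths in $\mathcal X$ gives $L=0$.

So every free bimodule, and hence every bimodule, is a direct sum of simple bimodules of the form $F(X)$. ∎

To apply the lemma, recall [EGNO, Prop. 7.11.1]: for an algebra $B$ in a fusion category, evaluation $G\mapsto G(B)$ is an equivalence from the right exact module endofunctors of the category of left $B$-modules to the $B$-bimodules. Right exactness is automatic when the category of modules is semisimple.

**Theorem 12.** *Let $\mathcal C$ be modular. Then $\alpha^\pm\colon\mathcal C^{\boxtimes N}\to\mathcal End_{\mathcal C^{\boxtimes N}}(\mathcal C)$ are equivalences, and $(\alpha^-)^{-1}\circ\alpha^+\cong\sigma$. The algebras $A_N$ and $A^{(n)}$ are Azumaya, and for simple $X$ and $Y$*

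$$\dim\operatorname{Hom}(\alpha_X^+,\alpha_Y^-)=\delta_{\sigma X,Y}.\tag{6.2}$$

*In particular, for $N=2$,*

$$\dim\operatorname{Hom}(\alpha^+_{U_i\times U_j},\alpha^-_{U_k\times U_l})=\delta_{i,l}\,\delta_{j,k}.$$

*Proof.* By Theorem 8 we may identify the module category $\mathcal C$ with the left $A_N$-modules, and thus its module endofunctors with the $A_N$-bimodules. Then $\alpha_X^+$ becomes a bimodule with underlying object $A_NX$. Proposition 9 and Lemmas 10 and 11 show that $\alpha^+$ is an equivalence. By Proposition 6, so is $\alpha^-\cong\alpha^+\circ\sigma^{-1}$. Hence $A_N$ and $A^{(n)}\cong A_2$ are Azumaya, and

$$\operatorname{Hom}(\alpha^+_X,\alpha^-_Y)\cong\operatorname{Hom}(\alpha^-_{\sigma X},\alpha^-_Y)\cong\operatorname{Hom}(\sigma X,Y).\qquad∎$$

**Remark 13.** If a premodular category has a transparent simple object $V\not\cong\mathbf 1$, then Lemma 5 gives $\alpha^+_{V[1]}=\alpha^+_{V[2]}$ for $N\geq2$. So for $N\ge2$ the absence of such objects is necessary as well as sufficient for $A_N$ to be Azumaya.

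## 7 Permutation modular invariants

Consider a chiral conformal field theory whose representation category $\mathcal X$ is modular. By [FRS, FjFRS], every symmetric special Frobenius algebra $B$ in $\mathcal X$ determines a consistent system of correlators. Its torus partition function has the coefficients

$$Z(B)_{X,Y}=\dim\operatorname{Hom}(\alpha_X^+,\alpha_Y^-),$$

where $X,Y$ are simple and $\alpha^\pm$ refer to the category of $B$-modules. A modular invariant of the form $Z(B)$ is therefore *physical* in the sense of [BFRS].

**Corollary 14.** *Let $\mathcal C$ be modular and $g\in\mathfrak S_N$. There is a symmetric special Frobenius algebra $B$ in $\mathcal C^{\boxtimes N}$ with $Z(B)_{X,Y}=\delta_{gX,Y}$. Consequently, all permutation modular invariants of a tensor power of a rational chiral algebra are physical.*

*Proof.* Order the factors so that the cycles of $g$ occupy consecutive blocks, of lengths $N_1,\dots,N_r$, with $g$ acting on each block as $\sigma$. Put $B=A_{N_1}\times\dots\times A_{N_r}$. This algebra is symmetric special Frobenius by Proposition 9.

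Its product and the braiding are defined blockwise. So for simple $X$ the bimodules $\alpha^\pm_X(B)$ are exterior products of the corresponding bimodules for the blocks. The morphism space between the underlying objects of two such bimodules is a tensor product of $r$ vector spaces. Compatibility with the two actions of $A_{N_q}$ is a linear condition on the $q$-th factor alone. Hence $Z(B)$ is the Kronecker product of the matrices $Z(A_{N_q})$, and (6.2) gives the claim. ∎
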